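# A short proof of the Aguiar–Andruskiewitsch theorems on matched pairs of groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguiar and Andruskiewitsch classified the braidings on the category of representations of a matched pair of groupoids. Their proof passes through a reconstruction theorem, the construction of a double, and a computation of centralizers. We prove the classification directly from one short lemma, using none of these. The idea is to describe a braiding by its first coordinate and the first coordinate of its inverse. The same method gives short proofs of their reconstruction and centralizer theorems.

## 1. Introduction

Aguiar and Andruskiewitsch [AA] attach a monoidal category $\operatorname{Rep}(V,H)$ to a matched pair of groupoids and prove three main theorems.

- **A.** Braidings on $\operatorname{Rep}(V,H)$ correspond bijectively to matched pairs of rotations [AA, §4.2].
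- **B.** Monoidal functors between such categories that preserve underlying quivers are restriction functors [AA, §2.3].
- **C.** The centralizer of a restriction functor is the representation category of an explicit matched pair, the generalized double [AA, §§1.4, 3.2].

**Previous proofs.** In [AA], Theorem A is the end of a long chain. An appendix verifies the matched pair axioms for the double by direct calculation. Theorem C identifies the center, and Theorem B converts braidings into sections of a morphism of matched pairs. A last calculation describes these sections. I know of no other proof in this generality; the sequel [A] quotes the result.

For finite groups, Lu, Yan and Zhu [LYZ2] had proved the Hopf-algebraic counterpart of A, the classification of positive quasitriangular structures, by comparing coefficients. See also Takeuchi's survey [T].

**What is new.** The theorems are those of [AA], in full generality. The contribution is the proofs.

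1. Theorem A is proved without doubles, centers or Theorem B. A braiding $c(e,d)=(d',e')$ is described by
$$d'=\eta(|e|)\cdot d,\qquad e=\xi(|d'|)\cdot e'.$$
The second equation is just the first one for the inverse braiding. In this form invertibility is immediate, equivariance takes one line, and only one hexagon axiom has to be checked.
2. The same description of half-braidings gives Theorem C.
3. The generalized double is obtained by factorizing a product groupoid. This replaces the appendix of [AA] by a paragraph.

**Borrowed ideas.** The two test representations in §3, and the use of naturality along the degree map, come from [AA]. Our lemma is a form of the usual Tannakian argument with the regular representation, which [AA] also use for Theorem B. The maps $T_\kappa$ in §4 are set-theoretic versions of the twists in [LYZ2, §4]. For groups and the identity morphism, the factorization in §6 is the familiar one of $G\times G$ by $V\times H$ and the diagonal. Compare [RS] for Lie bialgebras, and [BGM, LYZ1] for doubles of factorized groups.

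No result of [AA] is used below.

## 2. Definitions and the main theorem

All quivers and groupoids have the same vertex set $\mathcal P$, and all their morphisms fix $\mathcal P$. Nothing is assumed finite. We write $s,t$ for source and target, and $ab$ is defined when $t(a)=s(b)$. Groupoids act on quivers along the source: $x\cdot e$ is defined when $t(x)=s(e)$, and has source $s(x)$. Formulas are asserted for all composable arguments.

We use the standard description of a **matched pair** $(V,H)$ as an exact factorization [M, Theorems 2.10 and 2.15]. Thus $V$ and $H$ are subgroupoids of a groupoid $G$, and each arrow of $G$ is uniquely $gx$ with $g\in V$ and $x\in H$. We call $g$ its $V$-factor and $x$ its $H$-factor. By inversion, $G=HV$ is exact too. The two actions of the matched pair are defined by
$$xg=(x\triangleright g)(x\triangleleft g).$$

A **representation** is a quiver $E$ with an action of $H$ and a quiver map $E\to V$, $e\mapsto|e|$, called the degree, such that
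$$|x\cdot e|=x\triangleright|e|,\qquad\text{equivalently}\qquad |x\cdot e|^{-1}\,x\,|e|\in H. \tag{1}$$
Morphisms preserve the action and the degree. The tensor product is $E\otimes D=\{(e,d):t(e)=s(d)\}$, with
$$|(e,d)|=|e||d|,\qquad x\cdot(e,d)=\bigl(x\cdot e,\ (x\triangleleft|e|)\cdot d\bigr).$$
The unit object is $\mathcal P$, with $|P|=1_P$. We suppress the canonical associativity and unit maps.

A **braiding** is a natural isomorphism $c_{E,D}:E\otimes D\to D\otimes E$ satisfying the hexagon axioms
$$c_{E,D_1\otimes D_2}=(1\otimes c_{E,D_2})(c_{E,D_1}\otimes1), \tag{H1}$$
$$c_{E_1\otimes E_2,D}=(c_{E_1,D}\otimes1)(1\otimes c_{E_2,D}). \tag{H2}$$
Passing to the inverse family $c_{D,E}^{-1}$ exchanges (H1) and (H2). In particular, the inverse of a braiding is a braiding.

A **rotation** is a groupoid morphism $\kappa:V\to H$ such that
$$x\,\kappa(g)=\kappa(x\triangleright g)\,(x\triangleleft g). \tag{2}$$
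A pair of rotations $(\xi,\eta)$ is **matched** if, for all composable $g,f\in V$, the product on the right below is defined and
$$gf=\bigl(\eta(g)\triangleright f\bigr)\bigl(\xi(f)^{-1}\triangleright g^{-1}\bigr)^{-1}. \tag{3}$$

**Theorem A.** *Matched pairs of rotations $(\xi,\eta)$ correspond bijectively to braidings on $\operatorname{Rep}(V,H)$, by*
$$c(e,d)=\Bigl(\eta(|e|)\cdot d,\ \bigl(\xi(|d|)^{-1}\triangleleft|e|^{-1}\bigr)\cdot e\Bigr). \tag{4}$$

## 3. The lemma

We use two representations.

- The first is $V$, with action $\triangleright$ and $|g|=g$. For every $E$, the degree map $E\to V$ is a morphism.
- The second, $R$, is the set of arrows of $H$, with $x\cdot y=xy$ and $|y|=1_{s(y)}$. In the quiver $R$, each $y$ is a loop at $s(y)$.

Acting on $1_P\in R$ gives **faithfulness**: two arrows of $H$ with target $P$ are equal if they act in the same way in all representations.

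**Lemma.** *Fix $P\in\mathcal P$. Suppose that an element $\theta(e)\in E$ is given for every representation $E$ and every $e\in E$ with source $P$. Assume that*

*(i) $\theta$ commutes with all morphisms, and*

*(ii) in every tensor product, the first coordinate of $\theta(e,d)$ is $\theta(e)$.*

*Then there is a unique $x\in H$ with target $P$ such that $\theta(e)=x\cdot e$ for all $E$ and $e$.*

*Proof.* In $R\otimes E$ we have $x\cdot(y,e)=(xy,x\cdot e)$ and $|(y,e)|=|e|$, so the projection to $E$ is a morphism. The orbit of $(1_P,e)$ is a subrepresentation. By (i), applied to its inclusion,
$$\theta(1_P,e)=(x,\,x\cdot e)$$
for some $x\in H$ with target $P$. By (ii), $x=\theta(1_P)$, which depends on neither $E$ nor $e$. By (i), applied to the projection, $\theta(e)=x\cdot e$. Uniqueness is faithfulness. ∎

## 4. Proof of Theorem A

### Step 1. Every braiding comes from two rotations

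Let $c$ be a braiding, and write $c(e,d)=(d',e')$. By naturality along $E\to V$, the element $d'$ depends only on $g=|e|$ and $d$. For fixed $g$, the operation $d\mapsto d'$ satisfies (i) by naturality and (ii) by (H1). The Lemma gives
$$d'=\eta(g)\cdot d$$
for a unique $\eta(g)\in H$. Its target is $t(g)$, and its source is $s(d')=s(g)$.

The first coordinates of (H2) and of $x\cdot c(g,d)=c(x\cdot(g,d))$ read
$$\eta(g_1g_2)\cdot d=\eta(g_1)\eta(g_2)\cdot d,\qquad x\,\eta(g)\cdot d=\eta(x\triangleright g)(x\triangleleft g)\cdot d.$$
By faithfulness, $\eta$ is a rotation. The same argument for the inverse braiding gives a rotation $\xi$. Thus there are unique rotations $\xi,\eta$ such that $c(e,d)=(d',e')$ always satisfies
$$\boxed{\,d'=\eta(|e|)\cdot d,\qquad e=\xi(|d'|)\cdot e'.\,} \tag{5}$$

### Step 2. Two rotations give a braiding exactly when degrees are preserved

Let $E\times_sD=\{(e,d):s(e)=s(d)\}$, with the diagonal action of $H$. For a rotation $\kappa$, the map
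$$T_\kappa:E\otimes D\to E\times_sD,\qquad (e,d)\mapsto\bigl(e,\ \kappa(|e|)\cdot d\bigr)$$
is a natural bijection, and it is $H$-equivariant by (2). Hence, for any two rotations, (5) defines the natural $H$-equivariant bijection
$$c=T_\xi^{-1}\circ\mathrm{flip}\circ T_\eta.$$
Exchanging $\xi$ and $\eta$ replaces $c$ by its inverse. By (1), $c$ preserves degrees if and only if
$$gf=f'g',\qquad\text{where } f'=\eta(g)\triangleright f,\quad g'=\xi(f')^{-1}\triangleright g. \tag{6}$$
For necessity, take $E=D=V$.

Assume (6), so that $c$ is a natural isomorphism of representations. To prove (H1), let $c(e,d_1)=(d_1',e')$ and $c(e',d_2)=(d_2',e'')$. Put $g=|e|$ and $f=|d_1|$, so that $f'=|d_1'|$ and $g'=|e'|$. By (6) and (2),
$$\eta(f')\,\eta(g')=\eta(g)\,\eta(f)=\eta(f')\,\bigl(\eta(g)\triangleleft f\bigr).$$
So $\eta(g')=\eta(g)\triangleleft f$, and therefore
$$(d_1',d_2')=\eta(g)\cdot(d_1,d_2),\qquad e=\xi\bigl(|d_1'||d_2'|\bigr)\cdot e''.$$
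These are the equations (5) for $c_{E,D_1\otimes D_2}$, which proves (H1).

The inverse of $c$ also has the form (5) and preserves degrees, so it too satisfies (H1). This is (H2) for $c$.

Steps 1 and 2 show that braidings correspond bijectively to pairs of rotations satisfying (6).

### Step 3. Translation into (3) and (4)

Extend $\xi$ to $G$ by $\xi(gx)=\xi(g)x$. This is a groupoid morphism by (2). An arrow of $G$ is determined by its $V$-factor together with its image under $\xi$.

Given composable $g,f$, put $u=f'^{-1}gf\in V$ and consider the arrows
$$a=g\,\xi(f),\qquad b=\xi(f')\,u.$$
Both have image $\xi(gf)$. Hence each of the following conditions is equivalent to $a=b$.

- The arrows $a$ and $b$ have the same $V$-factor. This says $g=\xi(f')\triangleright u$, which is (6).
- The arrows $a^{-1}$ and $b^{-1}$ have the same $V$-factor. This says $\xi(f)^{-1}\triangleright g^{-1}=u^{-1}$, which is (3).

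So (6) and (3) are equivalent. When they hold, the $H$-factors of $a^{-1}=b^{-1}$ give $\xi(f)^{-1}\triangleleft g^{-1}=\xi(f')^{-1}$. This turns (5) into (4). ∎

## 5. Restriction functors

Let $(\mathbb V,\mathbb H)$ be a second matched pair, with groupoid $\mathbb G=\mathbb V\mathbb H$. A **morphism** $(\mathbb V,\mathbb H)\to(V,H)$ is a pair of groupoid morphisms $\alpha:\mathbb H\to H$ and $\beta:V\to\mathbb V$ such that
$$\beta\bigl(\alpha(h)\triangleright g\bigr)=h\triangleright\beta(g),\qquad \alpha\bigl(h\triangleleft\beta(g)\bigr)=\alpha(h)\triangleleft g. \tag{7}$$

**Theorem B.** *Such morphisms correspond bijectively to strict monoidal functors $F:\operatorname{Rep}(V,H)\to\operatorname{Rep}(\mathbb V,\mathbb H)$ that leave underlying quivers and maps unchanged. The functor $F=\operatorname{Res}^\beta_\alpha$ gives $E$ the action and degree*
$$h\cdot e=\alpha(h)\cdot e,\qquad \|e\|=\beta(|e|). \tag{8}$$

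*Proof.* Given $F$, let $\beta$ be the degree map of $FV$. Applying $F$ to $E\to V$ gives $\|e\|=\beta(|e|)$, and the case $E=V\otimes V$ shows that $\beta$ is multiplicative. For $h\in\mathbb H$, the Lemma applies to $e\mapsto h\cdot e$. It gives an arrow $\alpha(h)$ with the same source and target as $h$, and $\alpha$ is multiplicative by faithfulness. So $F$ has the form (8) for a unique pair of groupoid morphisms.

Now take any pair of groupoid morphisms. The structure (8) satisfies (1) for all $E$ exactly when the first equation of (7) holds. The two resulting actions of $h$ on $(e,d)$ have the same first coordinate, and their second coordinates are
$$\bigl(\alpha(h)\triangleleft|e|\bigr)\cdot d\qquad\text{and}\qquad\alpha\bigl(h\triangleleft\beta(|e|)\bigr)\cdot d.$$
By faithfulness, these always agree exactly when the second equation of (7) holds. Tensor degrees and the unit are preserved automatically. ∎

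## 6. Doubles and centralizers

Fix a morphism $(\alpha,\beta)$ and put $F=\operatorname{Res}^\beta_\alpha$.

### The double

For groupoids $A$ and $B$, let $A\boxtimes B$ be the groupoid of pairs of arrows with the same source and the same target. Inside $\mathbb G\boxtimes G$, put
$$W=\mathbb V\boxtimes H,\qquad \bar g=(\beta(g),g),\qquad \bar h=(h,\alpha(h))\qquad(g\in V,\ h\in\mathbb H).$$
The equations (7) say precisely that
$$\bar h\,\bar g=\overline{\alpha(h)\triangleright g}\ \ \overline{h\triangleleft\beta(g)}. \tag{9}$$
Hence the products $\bar g\bar h$ form a subgroupoid $K$.

Every $(a,b)\in\mathbb G\boxtimes G$ is uniquely of the form
$$(\gamma,y)\,\bar g\,\bar h=\bigl(\gamma\beta(g)\,h,\ y\,g\,\alpha(h)\bigr),\qquad(\gamma,y)\in W.$$
Indeed, $h$ must be the $\mathbb H$-factor of $a$. Then $b\,\alpha(h)^{-1}=yg$ has a unique solution $y,g$. Finally $\gamma=ah^{-1}\beta(g)^{-1}$ lies in $\mathbb V$ and has the same source and target as $y$. So $\mathbb G\boxtimes G=WK$ is an exact factorization, and **$(W,K)$ is a matched pair**.

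This is the generalized double $D(\alpha,\beta)$ of [AA]. By (9), $K$ is their groupoid $V\bowtie\mathbb H$, and $(\gamma,x)\mapsto(\gamma,x^{-1})$ identifies their $\mathbb V\boxtimes H^{op}$ with $W$. To find the actions, solve
$$\bar g\,\bar h\,(\gamma,x^{-1})=(\gamma_1,x_1^{-1})\,\bar g_1\bar h_1$$
by the recipe above. It gives $h_1=h\triangleleft\gamma$, and then $\Omega g^{-1}=g_1^{-1}x_1$, where $\Omega=\alpha(h\triangleleft\gamma)\,x\,\alpha(h)^{-1}$. Therefore
$$x_1=\Omega\triangleleft g^{-1},\qquad g_1=x_1\triangleright g,\qquad \gamma_1=\beta(g)\,(h\triangleright\gamma)\,\beta(\Omega\triangleright g^{-1}).$$
These are the defining formulas in [AA, §1.4]. We will not need them.

### The centralizer

An object of the **centralizer** $Z(F)$ is a representation $D$ of $(\mathbb V,\mathbb H)$ with a **half-braiding**. This is a natural isomorphism $\zeta_E:FE\otimes D\to D\otimes FE$ such that
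$$\zeta_{\mathcal P}=\mathrm{id},\qquad\zeta_{E_1\otimes E_2}=(\zeta_{E_1}\otimes1)(1\otimes\zeta_{E_2}). \tag{10}$$
Morphisms are morphisms of representations that commute with the half-braidings. The tensor product of $(D_1,\zeta^1)$ and $(D_2,\zeta^2)$ is $D_1\otimes D_2$ with $(1\otimes\zeta^2)(\zeta^1\otimes1)$. The unit is $(\mathcal P,\mathrm{id})$.

**Theorem C.** *There is a strict monoidal isomorphism $Z(F)\cong\operatorname{Rep}(W,K)$ that leaves underlying quivers and maps unchanged.*

*Proof.* **The form of a half-braiding.** Write $\zeta(e,d)=(d',e')$. By naturality along $E\to V$, the element $d'$ depends only on $|e|$ and $d$. Call it $|e|\cdot d$. The first coordinates of (10) say that this is an action of $V$ on $D$.

For fixed $d'$, the operation $e'\mapsto e$ given by $\zeta^{-1}$ satisfies (i) by naturality and (ii) by the inverse of (10). The Lemma gives a unique quiver map $\langle\ \rangle:D\to H$ such that
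$$\boxed{\,d'=|e|\cdot d,\qquad e=\langle d'\rangle\cdot e'.\,} \tag{11}$$

Conversely, let $D$ be a representation of $(\mathbb V,\mathbb H)$ with any action of $V$ and any quiver map $\langle\ \rangle:D\to H$. The equations (11) can be solved uniquely in either direction. They therefore define natural bijections $\zeta_E$, with $\zeta_{\mathcal P}=\mathrm{id}$.

**The remaining axioms.** Put $g^d=\langle g\cdot d\rangle^{-1}\triangleright g$, so that $|e'|=|e|^d$ in (11). Then $\zeta$ preserves degrees exactly when
$$\beta(g)\,|d|=|g\cdot d|\,\beta(g^d). \tag{a}$$

Assume (a), so that $\zeta$ is a quiver map. Let $\zeta(e_2,d_0)=(d,e_2')$ and $\zeta(e_1,d)=(d',e_1')$, and put $g=|e_1|$. We have $d'=|(e_1,e_2)|\cdot d_0$, so (10) requires only that $(e_1,e_2)=\langle d'\rangle\cdot(e_1',e_2')$. The first coordinates agree by (11). The triple $(e_1,d,e_2')$ is arbitrary, so by faithfulness the second coordinates always agree exactly when $\langle d\rangle=\langle g\cdot d\rangle\triangleleft g^d$. Since $g=\langle g\cdot d\rangle\triangleright g^d$, this says
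$$g\,\langle d\rangle=\langle g\cdot d\rangle\,g^d. \tag{b}$$

For equivariance, substitute
$$h\cdot(e,d)=\bigl(\alpha(h)\cdot e,\ (h\triangleleft\beta(|e|))\cdot d\bigr),\qquad h\cdot(d',e')=\bigl(h\cdot d',\ \alpha(h\triangleleft|d'|)\cdot e'\bigr)$$
into the two equations (11). Using faithfulness in the second, we find that $\zeta$ is $\mathbb H$-equivariant exactly when
$$h\cdot(g\cdot d)=\bigl(\alpha(h)\triangleright g\bigr)\cdot\bigl((h\triangleleft\beta(g))\cdot d\bigr), \tag{c}$$
$$\alpha(h)\,\langle d\rangle=\langle h\cdot d\rangle\,\alpha(h\triangleleft|d|). \tag{d}$$

**Conditions (a)–(d) describe representations of $(W,K)$.** By (9), condition (c) says that the actions of $V$ and $\mathbb H$ combine into an action of $K$. Put $\deg d=(|d|,\langle d\rangle)\in W$. Consider the equations
$$\bar g\,\deg d=\deg(g\cdot d)\ \overline{g^d},\qquad \bar h\,\deg d=\deg(h\cdot d)\ \overline{h\triangleleft|d|}. \tag{12}$$
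The coordinates of the first are (a) and (b). The coordinates of the second are axiom (1) for $D\in\operatorname{Rep}(\mathbb V,\mathbb H)$ and (d). They imply $\deg(k\cdot d)^{-1}k\deg d\in K$ for the generators $k=\bar g,\bar h$, and hence for all $k\in K$. This is axiom (1) for $(W,K)$.

Conversely, a representation of $(W,K)$ gives two actions satisfying (c), and a degree $(|d|,\langle d\rangle)$. We recover (12) as follows.

- The element $\deg(g\cdot d)^{-1}\bar g\deg d$ of $K$ has first coordinate in $\mathbb V$. So it equals $\bar g_1$ for some $g_1\in V$, and its second coordinate forces $g_1=g^d$.
- The element $\deg(h\cdot d)^{-1}\bar h\deg d$ of $K$ has second coordinate in $H$. So it equals $\bar h_1$ for some $h_1\in\mathbb H$, and its first coordinate forces $h_1=h\triangleleft|d|$.

This gives a bijection on objects.

**Morphisms and tensor products.** By (11) and faithfulness, a morphism in $\operatorname{Rep}(\mathbb V,\mathbb H)$ commutes with half-braidings exactly when it preserves the $V$-action and $\langle\ \rangle$. So the two categories have the same morphisms.

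Let $\zeta^1(e,d_1)=(d_1',e')$ and $\zeta^2(e',d_2)=(d_2',e'')$, and put $g=|e|$. Then
$$(d_1',d_2')=(g\cdot d_1,\ g^{d_1}\cdot d_2),\qquad e=\langle d_1'\rangle\langle d_2'\rangle\cdot e''.$$
So the tensor product in $Z(F)$ has degree $\deg d_1\deg d_2$, and $\bar g$ and $\bar h$ act on its second coordinate through $\overline{g^{d_1}}$ and $\overline{h\triangleleft|d_1|}$. By (12), these are $\bar g\triangleleft\deg d_1$ and $\bar h\triangleleft\deg d_1$. This is the tensor product of $\operatorname{Rep}(W,K)$. Finally, (11) gives the identity half-braiding on the unit object $\mathcal P$. ∎

The identity morphism gives the center of $\operatorname{Rep}(V,H)$. The forgetful functor to quivers is the case $(\mathbb V,\mathbb H)=(\mathcal P\times\mathcal P,\mathcal P)$. There the factorization $WK$ is simply $G=HV$, so its centralizer is $\operatorname{Rep}(H,V)$.

## References

[A] N. Andruskiewitsch, *On the quiver-theoretical quantum Yang–Baxter equation*, Selecta Math. (N.S.) 11 (2005), 203–246; arXiv:math/0402269.

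[AA] M. Aguiar and N. Andruskiewitsch, *Representations of matched pairs of groupoids and applications to weak Hopf algebras*, Contemp. Math. 376 (2005); arXiv:math/0402118. Section numbers refer to the arXiv version.

[BGM] E. Beggs, J. Gould and S. Majid, *Finite group factorizations and braiding*, J. Algebra 181 (1996); arXiv:q-alg/9503018.

[LYZ1] J.-H. Lu, M. Yan and Y.-C. Zhu, *On Hopf algebras with positive bases*, J. Algebra 237 (2001); arXiv:math/9911091.

[LYZ2] J.-H. Lu, M. Yan and Y.-C. Zhu, *Quasi-triangular structures on Hopf algebras with positive bases*, Contemp. Math. 267 (2000); arXiv:math/9911092.

[M] K. Mackenzie, *Double Lie algebroids and second-order geometry, I*, Adv. Math. 94 (1992), 180–239.

[RS] N. Reshetikhin and M. Semenov-Tian-Shansky, *Quantum R-matrices and factorization problems*, J. Geom. Phys. 5 (1988), 533–550.

[T] M. Takeuchi, *Survey on matched pairs of groups—an elementary approach to the ESS-LYZ theory*, Banach Center Publ. 61 (2003), 305–331.
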